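\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[Boundary regularity of the hyperbolic radius]{A short proof of the boundary regularity of the hyperbolic radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kichenassamy proved that the hyperbolic radius of a bounded plane domain of class $C^{2+\alpha}$, $0<\alpha<1$, is $C^{2+\alpha}$ on the closure of the domain. We give a short proof which involves no degenerate equation. Near a boundary point, the hyperbolic radius equals $e^p-e^q$, where $p$ and $q$ are harmonic and $C^{1+\alpha}$ up to the boundary. Its Laplacian is therefore H\"older continuous, and the classical regularity theorem for Poisson's equation applies.
\end{abstract}

\maketitle

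\section{Introduction}

Throughout, $0<\alpha<1$, and $\Omega$ is a bounded domain in $\mathbb{R}^2=\mathbb{C}$ with $C^{2+\alpha}$ boundary. It need not be simply connected. Among the $C^2$ solutions of Liouville's equation
\begin{equation}\label{eq:liouville}
\Delta u=4e^{2u}
\end{equation}
in $\Omega$ there is a largest one, the \emph{maximal solution} $u$. The function $v=e^{-u}$ is called the \emph{hyperbolic radius} of $\Omega$. We give a new proof of the following result of Kichenassamy \cite{K1,K2}.

\begin{theorem}\label{th:main}
The hyperbolic radius, extended by $0$ on $\pa\Omega$, belongs to $C^{2+\alpha}(\overline\Omega)$.
\end{theorem}

\begin{remark}
The statement goes back to a conjecture of Bandle and Flucher \cite[p.~204]{BF}. Caffarelli and Friedman \cite[th.~2.4]{CF} had obtained $C^{2+\beta}$ regularity, with some $\beta>0$, for convex $C^{4+\alpha}$ domains. Han and Shen \cite[th.~4.1]{HS} later derived the pointwise boundary expansion of $u$ in $C^{2+\alpha}$ domains from the maximum principle. They do not reprove the H\"older continuity of $\nabla^2v$.
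\end{remark}

\begin{remark}
In \cite{K1,K2} one studies the degenerate equation satisfied by $(v-2d)/d^2$, where $d$ is the distance to $\pa\Omega$. This takes three Schauder estimates for Fuchsian operators, a model problem with a perturbation argument, and two constructions of boundary barriers. None of these is needed here. We use instead the covering of $\Omega$ by the disk, which exists for every bounded domain however rough its boundary, and two textbook facts about the Laplacian.
\end{remark}

\begin{remark}
Several of the ideas below are borrowed. The formula for $v$ in theorem \ref{th:formula} is Liouville's \cite{L}, and its maximality is Ahlfors' form of the Schwarz lemma \cite{A1}. Theorem \ref{th:h} follows the classical approach to Kellogg's theorem on conformal maps by way of Green's function; see \cite{Ke,BK}. The device of regaining a derivative by computing a Laplacian occurs in \cite[\S6.1]{K2}, for an auxiliary function in the linear model problem. Our observation is that it can be applied to $v$ itself.
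\end{remark}

Liouville's formula reads $v=(1-|f|^2)/|f'|$, where $f$ is a local inverse of the covering map. Because it contains $f'$, it seems to give only $v\in C^{1+\alpha}$, even if one knows that $f\in C^{2+\alpha}$. However, it also says that $v=e^p-e^q$, where $p=-\ln|f'|$ and $q=\ln|f^2/f'|$ are harmonic. Hence
\begin{equation}\label{eq:key}
\Delta v=e^p|\nabla p|^2-e^q|\nabla q|^2.
\end{equation}
No second derivative of $p$ or $q$ appears on the right, and this restores the missing derivative.

Section 2 states the classical results we use and reduces theorem \ref{th:main} to three statements. These are proved in sections 3--5.

\section{Plan of the proof}

Fix $P\in\pa\Omega$. After a rigid motion, $P=0$ and $\Omega$ is given near $P$ by $y>\varphi(x)$, with $\varphi\in C^{2+\alpha}$ and $\varphi(0)=0$. For small $r>0$, set
\begin{align*}
U=U_r&=\{(x,y): |x|<r,\ 0<y-\varphi(x)<r\}\subset\Omega,\\
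\Gamma&=\{(x,y): |x|<r,\ y=\varphi(x)\}\subset\pa\Omega.
\end{align*}
The set $U$ is homeomorphic to a rectangle, so it is simply connected. We write $C^{k+\alpha}(U\cup\Gamma)$ for the functions which are in $C^{k+\alpha}(\overline{U_s})$ for every $s<r$. The unit disk is denoted by $\DD$.

We quote three classical results.

\begin{itemize}
\item[(A)] \emph{Uniformization} \cite[chap.~10]{A2}. For every bounded plane domain $\Omega$ there is a holomorphic covering map $\pi:\DD\to\Omega$.

\item[(B)] \emph{Boundary regularity for Poisson's equation} \cite[lemma 6.18, applied on each $U_s$]{GT}. If $\psi\in C^2(U)\cap C^0(U\cup\Gamma)$ vanishes on $\Gamma$ and $\Delta\psi\in C^\alpha(U\cup\Gamma)$, then $\psi\in C^{2+\alpha}(U\cup\Gamma)$.

\item[(C)] \emph{Hopf's lemma} \cite[lemma 3.4]{GT}. If $\psi\in C^1(U\cup\Gamma)$ is harmonic and positive in $U$ and vanishes on $\Gamma$, then $\nabla\psi\neq0$ at every point of $\Gamma$.
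\end{itemize}

Fix $\pi$ as in (A). A \emph{local inverse} is a holomorphic map $f$ from an open subset of $\Omega$ into $\DD$ such that $\pi(f(z))=z$. Since $\pi'(f)f'=1$, its derivative has no zero. The first step expresses $v$ in terms of $f$.

\begin{theorem}\label{th:formula}
On the domain of any local inverse $f$,
\[
v=\frac{1-|f|^2}{|f'|}.
\]
\end{theorem}

Since $\pi(0)\neq P$, we may take $r$ so small that $\pi(0)\notin U$. As $U$ is simply connected, there is a local inverse $f$ defined on all of $U$, and by the choice of $r$ it has no zero. Thus
\[
h=-\ln|f|
\]
is a positive harmonic function in $U$. From (B) and (C) we obtain:

\begin{theorem}\label{th:h}
The function $h$, extended by $0$ on $\Gamma$, belongs to $C^{2+\alpha}(U\cup\Gamma)$, and $\nabla h$ has no zero in $U\cup\Gamma$.
\end{theorem}

Identity \eqref{eq:key} then gives:

\begin{theorem}\label{th:lap}
The function $v$ extends continuously by $0$ on $\Gamma$, and $\Delta v\in C^\alpha(U\cup\Gamma)$.
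\end{theorem}

By theorem \ref{th:lap}, we may apply (B) to $\psi=v$. Hence $v\in C^{2+\alpha}(U\cup\Gamma)$. Since $P$ was arbitrary, $v$ is smooth in $\Omega$, and $\overline\Omega$ is compact, this proves theorem \ref{th:main}.

\section{The maximal solution and the covering map}

Theorem \ref{th:formula} is well known. We include the argument for completeness.

\begin{proof}[Proof of theorem \ref{th:formula}]
Near a given point of $\Omega$, any two local inverses differ by a covering transformation $\gamma$. This is a conformal automorphism of $\DD$, so $|\gamma'(\zeta)|/(1-|\gamma(\zeta)|^2)=1/(1-|\zeta|^2)$. Therefore
\[
u_*=\ln|f'|-\ln(1-|f|^2)
\]
does not depend on the choice of $f$, and defines a smooth function on $\Omega$. It solves \eqref{eq:liouville}, because $\ln|f'|$ is harmonic and
\[
-\Delta\ln(1-|f|^2)=\frac{4|f'|^2}{(1-|f|^2)^2}.
\]

Let $\tilde u$ be any solution of \eqref{eq:liouville} in $\Omega$, and let $0<\rho<1$. The functions
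\[
w=\tilde u\circ\pi+\ln|\pi'|,\qquad w_\rho=\ln\frac{\rho}{\rho^2-|\zeta|^2}
\]
solve \eqref{eq:liouville} in $\DD$ and in $\{|\zeta|<\rho\}$ respectively. The difference $w-w_\rho$ tends to $-\infty$ as $|\zeta|\to\rho$, so it attains its maximum in $\{|\zeta|<\rho\}$. At a maximum point,
\[
0\geq\Delta(w-w_\rho)=4(e^{2w}-e^{2w_\rho}).
\]
Hence $w\leq w_\rho$ throughout $\{|\zeta|<\rho\}$. Letting $\rho\to1$ gives $w\leq-\ln(1-|\zeta|^2)$ in $\DD$. For $\zeta=f(z)$, this inequality is $\tilde u(z)\leq u_*(z)$. So $u_*$ is the maximal solution, and $v=e^{-u_*}$.
\end{proof}

\section{Regularity up to the boundary for a harmonic function}

\begin{proof}[Proof of theorem \ref{th:h}]
Let $\varepsilon>0$. If $z\in U$ and $h(z)\geq\varepsilon$, then $z=\pi(f(z))$ lies in $\pi(\{|\zeta|\leq e^{-\varepsilon}\})$. This is a compact subset of $\Omega$, so it is at positive distance from $\Gamma$. Thus $0<h<\varepsilon$ near $\Gamma$, and $h$ extends continuously by $0$ on $\Gamma$.

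Since $\Delta h=0$, (B) gives $h\in C^{2+\alpha}(U\cup\Gamma)$. On $\Gamma$, we have $\nabla h\neq0$ by (C). In $U$, the Cauchy--Riemann equations give
\begin{equation}\label{eq:grad}
|\nabla h|=|f'|/|f|,
\end{equation}
which is not zero.
\end{proof}

\section{The Laplacian of the hyperbolic radius}

\begin{proof}[Proof of theorem \ref{th:lap}]
Neither $f$ nor $f'$ vanishes in $U$, so $p=-\ln|f'|$ and $q=\ln|f^2/f'|$ are harmonic there. By \eqref{eq:grad},
\begin{equation}\label{eq:pq}
p=h-\ln|\nabla h|,\qquad q=-h-\ln|\nabla h|.
\end{equation}
Theorem \ref{th:h} therefore shows that $p$ and $q$ belong to $C^{1+\alpha}(U\cup\Gamma)$, and that $p=q$ on $\Gamma$.

By theorem \ref{th:formula}, $v=e^p-e^q$ in $U$, so $v$ extends continuously by $0$ on $\Gamma$. Since $\Delta p=\Delta q=0$,
\[
\Delta v=e^p|\nabla p|^2-e^q|\nabla q|^2,
\]
and every factor on the right is in $C^\alpha(U\cup\Gamma)$.
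\end{proof}

The proof of theorem \ref{th:main} is now complete.

\section{Perspectives}

The argument uses the smoothness of $\pa\Omega$ only near $P$, and it works at every order. Suppose that $\Omega$ is any bounded domain which is of class $C^{k+\alpha}$ near $P$, with $k\geq2$. Then (B) holds with $C^{k-2+\alpha}$ and $C^{k+\alpha}$ in place of $C^\alpha$ and $C^{2+\alpha}$; this is the local form of \cite[th.~6.19]{GT}. We obtain in turn $h\in C^{k+\alpha}$, then $p,q\in C^{k-1+\alpha}$ by \eqref{eq:pq}, then $\Delta v\in C^{k-2+\alpha}$ by \eqref{eq:key}. Hence $v$ is of class $C^{k+\alpha}$ up to the boundary near $P$.

On the other hand, the use of holomorphic maps confines the proof to the plane. It does not give the analogue of theorem \ref{th:main} for the Loewner--Nirenberg problem in dimension $n\geq3$, which is proved by the Fuchsian method in \cite{K3}.

\begin{thebibliography}{99}

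\bibitem{A1} L. V. Ahlfors, An extension of Schwarz's lemma, \emph{Trans. Amer. Math. Soc.} 43 (1938), 359--364.

\bibitem{A2} L. V. Ahlfors, \emph{Conformal Invariants: Topics in Geometric Function Theory}, McGraw-Hill, New York, 1973.

\bibitem{BF} C. Bandle and M. Flucher, Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U=e^U$ and $\Delta U=U^{(n+2)/(n-2)}$, \emph{SIAM Review} 38 (1996), 191--238.

\bibitem{BK} S. R. Bell and S. G. Krantz, Smoothness to the boundary of conformal maps, \emph{Rocky Mountain J. Math.} 17 (1987), 23--40.

\bibitem{CF} L. A. Caffarelli and A. Friedman, Convexity of solutions of semilinear elliptic equations, \emph{Duke Math. J.} 52 (1985), 431--456.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HS} Q. Han and W. Shen, Boundary behaviors for Liouville's equation in planar singular domains, arXiv:1511.01149.

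\bibitem{Ke} O. D. Kellogg, Harmonic functions and Green's integral, \emph{Trans. Amer. Math. Soc.} 13 (1912), 109--132.

\bibitem{K1} S. Kichenassamy, R\'egularit\'e du rayon hyperbolique, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 13--18; arXiv:2507.03717.

\bibitem{K2} S. Kichenassamy, Boundary blow-up and degenerate equations, \emph{J. Funct. Anal.} 215 (2004), 271--289; arXiv:2507.02485.

\bibitem{K3} S. Kichenassamy, Boundary behavior in the Loewner--Nirenberg problem, \emph{J. Funct. Anal.} 222 (2005), 98--113; arXiv:2507.02484.

\bibitem{L} J. Liouville, Sur l'\'equation aux diff\'erences partielles $\frac{d^2\log\lambda}{du\,dv}\pm\frac{\lambda}{2a^2}=0$, \emph{J. Math. Pures Appl.} 18 (1853), 71--72.

\end{thebibliography}

\end{document}
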